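\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Gabor matrices of Fourier integral operators]{A Short Proof of the Gabor Characterization and the Wiener Property of Fourier Integral Operators}
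\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Gr\"ochenig, Nicola and Rodino characterized the Fourier integral operators with a tame phase and a symbol in $S^s_w$, $s\geq0$, by the decay of their Gabor matrix. For $s>2d$ they showed that this decay is inherited by the inverse. We give short, self-contained proofs of both results. The characterization reduces to one fact: multiplication by $e^{2\pi i\Phi}$ shears phase space.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's lemma on absolutely convergent Fourier series has lent its name to a property of operator algebras: every element which is invertible on $L^2(\rd)$ has its inverse in the algebra. For pseudodifferential operators this was proved by Beals \cite{Beals} for symbols in $S^0_{0,0}$, by Sj\"ostrand \cite{Sj} for symbols in $M^{\infty,1}$, and by Gr\"ochenig and Rzeszotnik \cite{GR} for the intermediate classes $S^s_w$, $s>2d$.

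To describe the latter, let $\pi(x,\xi)f(t)=e^{2\pi i\xi t}f(t-x)$ be the time-frequency shifts, in any dimension, and fix a non-zero $\Psi\in\cS(\rdd)$. For $s\geq0$, the class $S^s_w=M^{\infty,\infty}_{1\otimes v_s}(\rdd)$ consists of the $\sigma\in\cS'(\rdd)$ with
\begin{equation}\label{symbol}
|\la\sigma,\pi(u,v)\Psi\ra|\leq C\la v\ra^{-s},\qquad u,v\in\rdd.
\end{equation}
The approach of \cite{Gr06,GR} is to read this condition off the matrix of the operator with respect to a Gabor frame.

Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR} carried this theory over to the Fourier integral operators (FIOs) of type I and of type II,
\begin{align}
T_{I,\Phi,\sigma}f(x)&=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,\label{typeI}\\
T_{II,\Phi,\tau}f(x)&=\int_{\rdd}e^{-2\pi i[\Phi(y,\eta)-x\eta]}\tau(y,\eta)f(y)\,dy\,d\eta,\label{typeII}
\end{align}
where the integrals are understood weakly. Fix a Parseval frame $\{\pi(\lambda)g:\lambda\in\Lambda\}$ of $L^2(\rd)$, with $g\in\cS(\rd)$ and $\Lambda\subset\rdd$ a lattice. Given a canonical transformation $\chi$, a continuous linear operator $T:\cS(\rd)\to\cS'(\rd)$ belongs to $FIO(\chi,s)$ when its \emph{Gabor matrix} obeys
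\begin{equation}\label{fio}
|\la T\pi(\lambda)g,\pi(\mu)g\ra|\leq C\la\mu-\chi(\lambda)\ra^{-s},\qquad\lambda,\mu\in\Lambda.
\end{equation}
The main theorem of \cite{CGNR} is the following. The conditions B1--B3 and the phase $\Phi_\chi$ are recalled in Section 2.

\begin{theorem}[{\cite[Theorem 4.3]{CGNR}}]\label{main}
Let $s\geq0$ and let $\chi$ satisfy {\rm B1}, {\rm B2} and {\rm B3}. A continuous linear operator $T:\cS(\rd)\to\cS'(\rd)$ belongs to $FIO(\chi,s)$ if and only if $T=T_{I,\Phi_\chi,\sigma}$ for some $\sigma\in S^s_w$.
\end{theorem}

It is accompanied by the Wiener property.

\begin{theorem}[{\cite[Theorems 3.7 and 4.6]{CGNR}}]\label{wiener}
Let $s>2d$, and let $T$ be invertible on $L^2(\rd)$.

{\rm (i)} If $T\in FIO(\chi,s)$, with $\chi$ satisfying {\rm B1} and {\rm B2}, then $T^{-1}\in FIO(\chi^{-1},s)$.

{\rm (ii)} If $T=T_{I,\Phi,\sigma}$, with $\Phi$ tame and $\sigma\in S^s_w$, then $T^{-1}=T_{II,\Phi,\tau}$ for some $\tau\in S^s_w$.
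\end{theorem}

In \cite{CGNR} the two implications of Theorem \ref{main} have different proofs. One is imported from \cite[Theorem 3.3]{CGN}. There a common time-frequency envelope is built for a family of windows depending on the phase, by way of an oscillatory integral estimate and a multiplier lemma, and $S^s_w$ is then characterized anew with these windows. The other implication needs a passage from discrete to continuous Gabor matrices, followed by a convolution argument with a factorized window. Both use a comparison between $\nabla\Phi$ and $\chi$, half of which comes from \cite{CNR}. See \cite{CR} for a later account of the theory.

Our purpose is to give a simpler proof. For a subset $L$ of phase space we consider the distributions whose short-time Fourier transform decays with the distance from $L$, and we ask for this decay \emph{uniformly over bounded sets of windows}. One frame expansion shows that the uniformity is automatic (Lemma \ref{windows}). Theorem \ref{main} then follows from three observations.
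\begin{itemize}
\item[(i)] \emph{Symbols.} Condition \eqref{symbol} says that $\sigma$ decays away from the zero section.
\item[(ii)] \emph{Kernels} (Theorem \ref{kernel}). Condition \eqref{fio} says that the kernel of $T\cF^{-1}$ decays away from the graph of $\chi$, with the coordinates reordered.
\item[(iii)] \emph{Shears} (Proposition \ref{shear}). Multiplication by $e^{2\pi i\Phi}$ moves $L$ by the map $(u,v)\mapsto(u,v+\nabla\Phi(u))$. For $\Phi=\Phi_\chi$ this map takes the first set onto the second.
\end{itemize}
The two implications become the same statement, for $\Phi$ and for $-\Phi$. No envelope or convolution relation is needed, and the comparison of $\nabla\Phi$ with $\chi$ becomes an equality of two sets. The equivalence of discrete and continuous decay and the independence of the frame, proved separately in \cite{CGNR}, are contained in (ii).

Theorem \ref{wiener} is deduced in \cite{CGNR} from the pseudodifferential results of \cite{GR}. These rest in turn on Jaffard's theorem \cite{Ja} and on pseudo-inverses, since the Gabor matrix of an invertible operator need not be invertible. We sum a Neumann series of operators instead, and control it with the same inequality that gives the composition rule. The results of \cite{GR} for $S^s_w$, in Kohn--Nirenberg form, then come out as the case $\chi=\Id$.

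Several ideas are borrowed. Linearizing the phase at the center of a wave packet is the method of \cite{Bou,BGOR,CNR}, and the boundedness in $\cS$ of the resulting windows is noted in \cite[Proposition 4.1]{CGNR}. Changing the window by means of an expansion is standard \cite{book,Gr06}. The description of an FIO by the concentration of its kernel on a Lagrangian goes back to H\"ormander \cite{Ho}. Phase space versions appear in Tataru's work \cite{Ta} and, with the distance to a linear Lagrangian, in \cite{CSW}. The spectral radius argument in Section 3 is Brandenburg's \cite{Br}, applied to an inequality of the kind used by Sun \cite{Sun05,Sun07} to prove Jaffard's theorem; see also \cite{KB}. The theorems themselves are not new. Our contribution is the reduction (i)--(iii) and the direct route to the inverse.

\medskip
\textbf{Notation.} The pairing $\la\cdot,\cdot\ra$ of $\cS'$ and $\cS$ is conjugate-linear in the second entry, $\cF f(\eta)=\hat f(\eta)=\int f(t)e^{-2\pi it\eta}dt$, and $\la z\ra=(1+|z|^2)^{1/2}$. The operator norm on $L^2(\rd)$ is $\|\cdot\|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. A set $\cB\subset\cS$ is bounded if every Schwartz seminorm is bounded on it.

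\section{Preliminaries}

\subsection{Phase functions and canonical transformations}
We keep the hypotheses of \cite{CGNR}. A real function $\Phi(x,\eta)$ on $\rdd$ is \emph{tame} if
\begin{itemize}
\item[A1.] $\Phi$ is smooth;
\item[A2.] its derivatives of every order $\geq2$ are bounded;
\item[A3.] $\inf|\det\partial^2_{x,\eta}\Phi|>0$.
\end{itemize}
For a map $(x,\xi)=\chi(y,\eta)$ of $\rdd$ the corresponding conditions are:
\begin{itemize}
\item[B1.] $\chi$ is a diffeomorphism and $dx\wedge d\xi=dy\wedge d\eta$;
\item[B2.] its derivatives of every order $\geq1$ are bounded;
\item[B3.] $\inf|\det\partial x/\partial y|>0$.
\end{itemize}
Tame phases, modulo constants, correspond to maps with B1--B3 through
\begin{equation}\label{generating}
(x,\xi)=\chi(y,\eta)\quad\Longleftrightarrow\quad(\xi,y)=\nabla\Phi(x,\eta),
\end{equation}
and this defines $\Phi_\chi$.

We recall the reason. By Hadamard's theorem \cite{KP}, a smooth self-map of $\R^n$ whose differential has a uniformly bounded inverse is a diffeomorphism. Under B2 and B3 this applies to $(y,\eta)\mapsto(x,\eta)$. Hence $\xi$ and $y$ are functions of $(x,\eta)$ with bounded derivatives of every positive order. By B1 the form $\xi\,dx+y\,d\eta$ is closed. Its primitive $\Phi$ is tame, because $\partial^2_{x,\eta}\Phi=(\partial x/\partial y)^{-1}$. For the converse one applies the same theorem to $(x,\eta)\mapsto(\nabla_\eta\Phi,\eta)$ and $(x,\eta)\mapsto(x,\nabla_x\Phi)$.

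Since symplectic matrices have determinant one, the maps with B1 and B2 form a group. In particular they are bi-Lipschitz, so that
\begin{equation}\label{bilip}
\la w-\chi(z)\ra\asymp\la\chi^{-1}(w)-z\ra,\qquad w,z\in\rdd.
\end{equation}

\subsection{Time-frequency concepts}
We work on $\R^n$, as both $n=d$ and $n=2d$ will occur; see \cite{book} for background. For $\gamma\in\cS(\R^n)$ put $V_\gamma\f(X)=\la\f,\pi(X)\gamma\ra$, $X\in\R^{2n}$. This is a partial Fourier transform of $\f(t)\overline{\gamma(t-x)}$, so $V_\gamma$ is continuous from $\cS(\R^n)$ to $\cS(\R^{2n})$. Hence, for a bounded set $\cB\subset\cS(\R^n)$ and any $N$,
\begin{equation}\label{rapid}
|\la\pi(X)\f,\pi(Y)\gamma\ra|=|V_\gamma\f(Y-X)|\leq C_{\cB,N}\la X-Y\ra^{-N},\qquad\f\in\cB.
\end{equation}

Let $\Gamma\subset\R^{2n}$ be a lattice. The system $\G(\gamma,\Gamma)=\{\pi(Y)\gamma:Y\in\Gamma\}$ is a \emph{Parseval frame} if
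\begin{equation}\label{expansion}
f=\sum_{Y\in\Gamma}\la f,\pi(Y)\gamma\ra\,\pi(Y)\gamma,\qquad f\in L^2(\R^n).
\end{equation}
For any $\gamma\neq0$ one has the continuous counterpart
\begin{equation}\label{inversion}
f=\|\gamma\|_2^{-2}\int_{\R^{2n}}\la f,\pi(Y)\gamma\ra\,\pi(Y)\gamma\,dY.
\end{equation}
When $f\in\cS$, both converge in $\cS$: the coefficients decay rapidly, while each seminorm of $\pi(Y)\gamma$ grows polynomially. We shall also use that $\sum_{Y\in\Gamma}\la X-Y\ra^{-t}$ is bounded in $X$ for $t>2n$.

\begin{definition}
Let $\emptyset\neq L\subset\R^{2n}$, $s\geq0$, and $m_L(X)=1+\dist(X,L)$. We denote by $\cD_s(L)$ the space of all $K\in\cS'(\R^n)$ such that, for every bounded set $\cB\subset\cS(\R^n)$,
\[
|\la K,\pi(X)\f\ra|\leq C_\cB\,m_L(X)^{-s},\qquad X\in\R^{2n},\ \f\in\cB.
\]
\end{definition}

The next lemma shows that a single window is enough to test this condition.

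\begin{lemma}\label{windows}
Let $K\in\cS'(\R^n)$ and $0\neq\gamma\in\cS(\R^n)$. Let $\Gamma$ be either $\R^{2n}$, or a lattice for which $\G(\gamma,\Gamma)$ is a Parseval frame. Then $K\in\cD_s(L)$ if and only if
\[
|\la K,\pi(Y)\gamma\ra|\lesssim m_L(Y)^{-s},\qquad Y\in\Gamma.
\]
\end{lemma}

\begin{proof}
Only sufficiency needs proof. Let $\Gamma$ be a lattice and $\f\in\cB$. Expand $\pi(X)\f$ by \eqref{expansion}, and use \eqref{rapid} together with the triangle inequality $m_L(X)\leq m_L(Y)(1+|X-Y|)$. For $N>s+2n$ we get
\begin{align*}
m_L(X)^s|\la K,\pi(X)\f\ra|
&\lesssim\sum_{Y\in\Gamma}\la X-Y\ra^{s-N}\,m_L(Y)^s|\la K,\pi(Y)\gamma\ra|\\
&\lesssim\sum_{Y\in\Gamma}\la X-Y\ra^{s-N}\lesssim1,
\end{align*}
uniformly in $X$ and $\f$. If $\Gamma=\R^{2n}$, use \eqref{inversion} and replace the sums by integrals.
\end{proof}

The distance from $(u,v)\in\rdd\times\rdd$ to the zero section is $|v|$. Thus the lemma and \eqref{symbol} give, whatever the window $\Psi$,
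\begin{equation}\label{zero}
S^s_w=\cD_s(L_0),\qquad L_0=\rdd\times\{0\}.
\end{equation}

\section{The Wiener Algebra}

In this section canonical transformations are only required to satisfy B1 and B2. We begin by expressing \eqref{fio} in terms of a kernel. By the Schwartz kernel theorem, continuous linear operators $T:\cS(\rd)\to\cS'(\rd)$ correspond bijectively to distributions $K_T\in\cS'(\rdd)$ through
\begin{equation}\label{KT}
\la Tf,h\ra=\la K_T,h\otimes\overline{\hat f}\,\ra,\qquad f,h\in\cS(\rd).
\end{equation}
For $w=(x,\xi)$ and $z=(y,\eta)$ we set
\[
[w,z]=(x,\eta,\xi,y)\in\R^{4d},\qquad L_\chi=\{[\chi(z),z]:z\in\rdd\}.
\]

\begin{theorem}\label{kernel}
For $s\geq0$ and $T$ as above, the following are equivalent.

{\rm (i)} $T\in FIO(\chi,s)$.

{\rm (ii)} $K_T\in\cD_s(L_\chi)$.

{\rm (iii)} For each pair $g_1,g_2\in\cS(\rd)$,
\[
|\la T\pi(z)g_1,\pi(w)g_2\ra|\lesssim\la w-\chi(z)\ra^{-s},\qquad z,w\in\rdd.
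\]
In particular, $FIO(\chi,s)$ does not depend on the frame.
\end{theorem}

\begin{proof}
Since $\overline{\cF\pi(y,\eta)g_1}=e^{-2\pi iy\eta}\pi(\eta,y)\overline{\hat g_1}$, formula \eqref{KT} gives
\begin{equation}\label{matrix}
|\la T\pi(z)g_1,\pi(w)g_2\ra|=|\la K_T,\pi([w,z])(g_2\otimes\overline{\hat g_1})\ra|.
\end{equation}
For every $z'$ we have $|w-\chi(z)|\leq|w-\chi(z')|+\Lip(\chi)|z-z'|$. Taking the infimum over $z'$ gives the second of the inequalities
\begin{equation}\label{distance}
\dist([w,z],L_\chi)\leq|w-\chi(z)|\leq(1+\Lip(\chi))\dist([w,z],L_\chi),
\end{equation}
and the first is clear. Hence (ii) implies (iii), and (iii) contains (i).

Now put $\gamma=g\otimes\overline{\hat g}$ and $\Gamma=\{[\mu,\lambda]:\mu,\lambda\in\Lambda\}$. Up to unimodular factors, $\G(\gamma,\Gamma)$ is the tensor product of the Parseval frames $\{\pi(\mu)g\}$ and $\{\overline{\cF\pi(\lambda)g}\}$, so it is a Parseval frame of $L^2(\rdd)$. By \eqref{matrix} and \eqref{distance}, (i) is the estimate of Lemma \ref{windows} for this frame, and (ii) follows.
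\end{proof}

The rest of this section concerns Theorem \ref{wiener} and is not needed for Theorem \ref{main}. We write $g_\lambda=\pi(\lambda)g$ and
\[
|T|_{\chi,s}=\sup_{\lambda,\mu\in\Lambda}\la\mu-\chi(\lambda)\ra^s|\la Tg_\lambda,g_\mu\ra|,\qquad|T|_s=|T|_{\Id,s}.
\]
By \eqref{bilip}, for $t>2d$,
\begin{equation}\label{sums}
\sup_{w}\sum_{\nu\in\Lambda}\la\nu-w\ra^{-t}<\infty,\qquad
\sup_{w}\sum_{\nu\in\Lambda}\la w-\chi(\nu)\ra^{-t}<\infty.
\end{equation}

\begin{proposition}\label{algebra}
Let $s>2d$.

{\rm (i)} Every $T\in FIO(\chi,s)$ extends to a bounded operator on $L^2(\rd)$, and $T^*\in FIO(\chi^{-1},s)$.

{\rm (ii)} If $T_i\in FIO(\chi_i,s)$, $i=1,2$, then $T_1T_2\in FIO(\chi_1\circ\chi_2,s)$. More precisely, for $2d<t\leq s$,
\begin{equation}\label{product}
|T_1T_2|_{\chi_1\circ\chi_2,s}\leq C\big(|T_1|_{\chi_1,s}|T_2|_{\chi_2,t}+|T_1|_{\chi_1,t}|T_2|_{\chi_2,s}\big),
\end{equation}
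with $C$ independent of $T_1$ and $T_2$.
\end{proposition}

\begin{proof}
(i) For $f,h\in\cS$, \eqref{expansion} gives
\[
\la Tf,h\ra=\sum_{\lambda,\mu}\la f,g_\lambda\ra\la Tg_\lambda,g_\mu\ra\la g_\mu,h\ra.
\]
The Gabor matrix has bounded absolute row and column sums by \eqref{sums}, so Schur's test yields $|\la Tf,h\ra|\lesssim\|f\|_2\|h\|_2$. The claim about $T^*$ follows from \eqref{bilip}.

(ii) We have $\la T_1T_2g_\lambda,g_\mu\ra=\sum_\nu\la T_1g_\nu,g_\mu\ra\la T_2g_\lambda,g_\nu\ra$ and, as $\chi_1$ is Lipschitz,
\[
\la\mu-\chi_1(\chi_2(\lambda))\ra^s\lesssim\la\mu-\chi_1(\nu)\ra^s+\la\nu-\chi_2(\lambda)\ra^s.
\]
Therefore $\la\mu-\chi_1(\chi_2(\lambda))\ra^s|\la T_1T_2g_\lambda,g_\mu\ra|$ is at most a constant times
\[
|T_1|_{\chi_1,s}\sum_\nu|\la T_2g_\lambda,g_\nu\ra|+|T_2|_{\chi_2,s}\sum_\nu|\la T_1g_\nu,g_\mu\ra|.
\]
By \eqref{sums}, the two sums are $\lesssim|T_2|_{\chi_2,t}$ and $\lesssim|T_1|_{\chi_1,t}$, respectively.
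\end{proof}

The freedom to take $t<s$ in \eqref{product} is what gives the Wiener property.

\begin{proof}[Proof of Theorem \ref{wiener}\,{\rm(i)}]
Let $A=I-\|T\|^{-2}T^*T$. Since $T$ is invertible, $q=\|A\|<1$. The identity belongs to $FIO(\Id,s)$ by \eqref{rapid}, hence so does $A$ by Proposition \ref{algebra}. Put $a_k=|A^k|_s$. By \eqref{product}, $a_{j+k}\lesssim a_ja_k$, so the finite limit $r=\lim a_k^{1/k}$ exists by Fekete's lemma.

Choose $2d<t<s$ and let $\theta=t/s<1$. The entries of the Gabor matrix of $A^k$ are at most $\|g\|_2^2q^k$ in modulus. Taking an entrywise geometric mean, we find
\[
|A^k|_t\leq|A^k|_s^{\theta}\,|A^k|_0^{1-\theta}\lesssim a_k^\theta q^{k(1-\theta)}.
\]
Now \eqref{product}, with $T_1=T_2=A^k$, gives
\[
a_{2k}\lesssim a_k^{1+\theta}q^{k(1-\theta)}.
\]
Taking $k$-th roots and letting $k\to\infty$, we obtain $r^2\leq r^{1+\theta}q^{1-\theta}$. Thus $r\leq q<1$, and $\sum a_k<\infty$.

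The series $(T^*T)^{-1}=\|T\|^{-2}\sum_{k\geq0}A^k$ converges in operator norm, hence entry by entry. Consequently $|(T^*T)^{-1}|_s\leq\|T\|^{-2}\sum a_k<\infty$. By Proposition \ref{algebra}, $T^{-1}=(T^*T)^{-1}T^*$ belongs to $FIO(\chi^{-1},s)$.
\end{proof}

\section{FIOs of Type I and II}

Let $\Phi$ be a smooth real function on $\R^n$ whose derivatives of every order $\geq2$ are bounded. The derivatives of $e^{\pm2\pi i\Phi}$ grow polynomially, so these functions act by multiplication on $\cS$ and on $\cS'$. The shear
\[
\kappa_\Phi(u,v)=(u,v+\nabla\Phi(u))
\]
is a bi-Lipschitz map of $\R^{2n}$, with inverse $\kappa_{-\Phi}$.

\begin{proposition}\label{shear}
For every non-empty $L\subset\R^{2n}$, $s\geq0$ and $K\in\cS'(\R^n)$,
\[
K\in\cD_s(L)\quad\Longleftrightarrow\quad e^{2\pi i\Phi}K\in\cD_s(\kappa_\Phi(L)).
\]
\end{proposition}

\begin{proof}
It is enough to prove $\Rightarrow$, since the converse is the same implication for $-\Phi$ and $\kappa_\Phi(L)$. Set
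\[
R_u(t)=\Phi(u+t)-\Phi(u)-t\nabla\Phi(u).
\]
Uniformly in $u$, we have $|\nabla R_u(t)|\lesssim|t|$, and the higher derivatives of $R_u$ are bounded. As $R_u$ is real, $|\partial_t^\alpha e^{-2\pi iR_u(t)}|\leq C_\alpha\la t\ra^{|\alpha|}$. Hence, if $\cB\subset\cS$ is bounded, so is
\[
\cB'=\{e^{-2\pi iR_u}\f:u\in\R^n,\ \f\in\cB\}.
\]
For $X=(u,v)$, substituting $\Phi(t)=\Phi(u)+(t-u)\nabla\Phi(u)+R_u(t-u)$ gives
\[
e^{-2\pi i\Phi}\,\pi(\kappa_\Phi(X))\f=e^{2\pi i(u\nabla\Phi(u)-\Phi(u))}\,\pi(X)(e^{-2\pi iR_u}\f).
\]
So, for $K\in\cD_s(L)$ and $\f\in\cB$,
\[
|\la e^{2\pi i\Phi}K,\pi(\kappa_\Phi(X))\f\ra|=|\la K,\pi(X)(e^{-2\pi iR_u}\f)\ra|\leq C_{\cB'}\,m_L(X)^{-s}.
\]
This is the required estimate, because $\kappa_\Phi$ is onto and bi-Lipschitz, whence $m_L(X)\asymp m_{\kappa_\Phi(L)}(\kappa_\Phi(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi=\Phi_\chi$. Comparing \eqref{typeI} with \eqref{KT}, we see that $T=T_{I,\Phi,\sigma}$ means $K_T=e^{2\pi i\Phi}\sigma$. Every $T$ has this form for exactly one $\sigma\in\cS'(\rdd)$. By \eqref{generating},
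\[
L_\chi=\{(u,\nabla\Phi(u)):u\in\rdd\}=\kappa_\Phi(L_0).
\]
Thus \eqref{zero}, Proposition \ref{shear} and Theorem \ref{kernel} give in turn
\[
\sigma\in S^s_w\iff\sigma\in\cD_s(L_0)\iff K_T\in\cD_s(L_\chi)\iff T\in FIO(\chi,s).\qedhere
\]
\end{proof}

Since the symbol is unique and $S^0_{0,0}=\bigcap_{s\geq0}S^s_w$ (see \cite{GR}), we also recover \cite[Corollary 4.4]{CGNR}.

\begin{cor}
If $\chi$ satisfies {\rm B1--B3}, then $\bigcap_{s\geq0}FIO(\chi,s)$ is the set of operators $T_{I,\Phi_\chi,\sigma}$ with $\sigma\in S^0_{0,0}$.
\end{cor}

It remains to identify the inverse of an operator of type I.

\begin{proof}[Proof of Theorem \ref{wiener}\,{\rm(ii)}]
Let $\chi$ correspond to $\Phi$. Then $T\in FIO(\chi,s)$ by Theorem \ref{main}, so $(T^{-1})^*\in FIO(\chi,s)$ by part (i) and Proposition \ref{algebra}. Applying Theorem \ref{main} again, we get $(T^{-1})^*=T_{I,\Phi,\rho}$ with $\rho\in S^s_w$. For $f,h\in\cS(\rd)$,
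\[
\la T^{-1}f,h\ra=\overline{\la T_{I,\Phi,\rho}h,f\ra}=\la e^{-2\pi i\Phi}\bar\rho,\bar f\otimes\hat h\ra,
\]
which is the weak form of \eqref{typeII} with $\tau=\bar\rho$. Finally $\bar\rho\in S^s_w$, because $|\la\bar\rho,\pi(u,v)\Psi\ra|=|\la\rho,\pi(u,-v)\overline\Psi\ra|$.
\end{proof}

\section{Generalized Metaplectic Operators}

We close with the case of a linear transformation, given by a symplectic matrix $\cA$, for which B3 may fail. There is a unitary operator $\widehat{\cA}$ which is an automorphism of $\cS(\rd)$ and satisfies $\widehat{\cA}\pi(z)=c(z)\pi(\cA z)\widehat{\cA}$ with $|c(z)|=1$; see \cite[Chapter 4]{Fo}. In \cite[Theorem 5.4]{CGNR} the factorization below is derived from the composition rule, under the assumption $s>2d$. With arbitrary windows at our disposal, neither is needed.

\begin{theorem}
Let $s\geq0$. Then $T\in FIO(\cA,s)$ if and only if $T=\sigma(x,D)\widehat{\cA}$, where $\sigma(x,D)$ is a Kohn--Nirenberg operator with $\sigma\in S^s_w$.
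\end{theorem}

\begin{proof}
Put $P=T\widehat{\cA}^{-1}$. Then
\[
|\la T\pi(z)g_1,\pi(w)g_2\ra|=|\la P\pi(\cA z)\widehat{\cA}g_1,\pi(w)g_2\ra|.
\]
By Theorem \ref{kernel}\,(iii), $T\in FIO(\cA,s)$ exactly when $P\in FIO(\Id,s)$. Now apply Theorem \ref{main} with $\Phi(x,\eta)=x\eta$.
\end{proof}

\end{document}
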